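\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{a4wide}

\def\Q{\mathbf Q}
\def\Z{\mathbf Z}
\def\C{\mathbf C}
\def\F{\mathbf F}
\def\PP{\mathbf P}
\def\A{\mathcal A}
\def\Oct{\mathcal O}
\def\Conf{\mathcal C}
\def\Quart{\mathcal Q}
\def\Qbar{\overline{\Q}}
\def\rhobar{\overline{\rho}}
\def\sigmabar{\overline{\sigma}}
\def\Gal{\mathrm{Gal}}
\def\PGL{\mathrm{PGL}}
\def\Sp{\mathrm{Sp}}
\def\GSp{\mathrm{GSp}}
\def\Br{\mathrm{Br}}
\def\Pic{\mathrm{Pic}}
\def\Res{\mathrm{Res}}
\def\Spec{\mathrm{Spec}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title{Mod $2$ representations on Abelian Threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Principally polarized abelian threefolds with a given mod $2$
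representation $\rhobar$ are parametrized by a twist of the Siegel
modular variety $\A_3(2)$. We prove that for surjective $\rhobar$ this
twist, although unirational over $\Q$, is never stably rational over $\Q$.
This decides the last of the six cases in which a Siegel modular variety
of prime level is geometrically rational. We also find $\rhobar$ for
which weak approximation fails.
\end{abstract}

\section{Introduction}

Let $A/\Q$ be a principally polarized abelian variety of dimension $g$,
and let $p$ be a prime. Because of the Weil pairing, the Galois action on
$A[p]$ is a representation
$$\rhobar: \Gal(\Qbar/\Q) \rightarrow \GSp_{2g}(\F_p)$$
whose similitude character is cyclotomic. If we start from any such
$\rhobar$, the abelian varieties which realize it are parametrized by a
twist $\A_g(\rhobar)$ of the Siegel modular variety $\A_g(p)$. (We always
mean the coarse moduli space.) To ask for a description of these abelian
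varieties by free parameters is to ask whether $\A_g(\rhobar)$ is
rational over $\Q$. For this $\A_g(p)$ must be rational over $\C$, which
happens exactly when
$$(g,p) = (1,2),\ (1,3),\ (1,5),\ (2,2),\ (2,3),\ (3,2);$$
see \cite[Theorem~II.2.1]{HS} and the discussion in \cite{CCR}. For five
of these pairs the answer is known.

\begin{theorem} \label{theorem:known}
Let $\rhobar$ be surjective. If $g = 1$ and $p \le 5$, then
$\A_g(\rhobar)$ is rational over $\Q$. If $g = 2$ and $p \le 3$, it is
not.
\end{theorem}

The statement for $g=1$ is classical. The case $(2,2)$ follows from work
of Hassett, Tschinkel and Zhang \cite{HTZ} on forms of $M_{0,6}$. The
case $(2,3)$ was left open in \cite{BCGP}, and was settled by Calegari
and Chidambaram \cite{CC} through a machine computation with a Picard
lattice of rank $61$.

Our subject is the pair $(3,2)$. Here every twist is unirational over
$\Q$. Indeed, the space of plane quartics with a level $2$ structure and
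a marked flex is equivariantly birational to the projectivized reflection
representation of $W(E_7) = \{\pm 1\} \times \Sp_6(\F_2)$ (see
\cite{Shioda} and \cite[\S 3]{CGL}), and twisting gives a dominant map
$\PP^6 \dashrightarrow \A_3(\rhobar)$ of degree $24$. We show that for
surjective $\rhobar$, and for many others, there is no such map of odd
degree (Theorem~\ref{theorem:main}). In the last section we give an
application to the approximation of local points.

\medskip

The obstruction is an unramified Brauer class, and no machine computation
is needed. The idea of using the class of the universal conic on a form
of $M_{0,n}$ is due to Florence and Reichstein \cite{FR}. That a group
$(\Z/2\Z)^2$ already obstructs the rationality of such forms was shown in
\cite{HTZ}. We bring these ideas to bear on abelian threefolds by means
of Coble's descriptions of $\A_3(2)$ by point sets \cite{DO}.

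\section{Rationality}

Throughout this section $k$ is a field of characteristic zero with
absolute Galois group $G_k$. If a finite group $G$ acts on a
quasi-projective variety $Y/k$ and $\rhobar: G_k \rightarrow G$ is
continuous, we write $Y(\rhobar)$ for the twist. An equivariant
birational map induces birational maps between all twists. By a
\emph{rational cover} of a variety $X/k$ we mean a dominant rational map
$U \dashrightarrow X$ over $k$, where $U$ is stably rational over $k$ and
$\dim U = \dim X$.

Let $H_n$ be the $\F_2$-vector space of subsets of $\{1,\ldots,n\}$ of
even size, where for even $n$ a subset is identified with its complement.
The pairing $|I \cap J| \bmod 2$ makes $H_n$ a symplectic space. Its
dimension is $4$ for $n=6$, and $6$ for $n = 7,8$. We obtain embeddings
$$S_6 = \Sp_4(\F_2) \subset \Sp_6(\F_2), \qquad
S_7 \subset S_8 \subset \Sp_6(\F_2),$$
where in the first the group $\Sp_4(\F_2)$ acts trivially on a
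non-degenerate plane. Define two subgroups of $\Sp_6(\F_2)$, each
isomorphic to $(\Z/2\Z)^2$, by
$$V_6 = \langle (12)(34),\ (12)(56) \rangle \subset S_6, \qquad
V_8 = \langle (12)(34),\ (12)(56)(78) \rangle \subset S_8.$$

\begin{theorem} \label{theorem:main}
Let $\rhobar: G_k \rightarrow \Sp_6(\F_2)$ be a representation whose
image contains a conjugate of $V_6$ or of $V_8$. Then every rational
cover of $\A_3(\rhobar)$ has even degree. In particular, $\A_3(\rhobar)$
is not stably rational over $k$.
\end{theorem}

The hypothesis holds if $\rhobar$ is surjective, and more generally if
the image has odd index, for then it contains a Sylow $2$-subgroup. It
holds if the image is $\Sp_4(\F_2) \times \Sp_2(\F_2)$. It also holds if
the image is either orthogonal group $\mathrm{O}^{\pm}_6(\F_2)$, because
$V_8$ preserves the two quadratic forms $|I|/2$ and
$|I|/2 + |I \cap \{1,2\}|$ on $H_8$, whose Arf invariants differ.
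Together with Theorem~\ref{theorem:known} we obtain:

\begin{corollary}
Let $\rhobar: \Gal(\Qbar/\Q) \rightarrow \GSp_{2g}(\F_p)$ be surjective
with cyclotomic similitude character. Then $\A_g(\rhobar)$ is rational
over $\Q$ if and only if $g = 1$ and $p \le 5$.
\end{corollary}

There is also a consequence over $\C$. The action of $\Sp_6(\F_2)$ on the
rational sixfold $\A_3(2)$ is Coble's Cremona action of $W(E_7)$ on sets
of seven points in the plane.

\begin{corollary}
Coble's action is not stably linearizable. That is, if $\Sp_6(\F_2)$ acts
trivially on $\PP^r$, then $\A_3(2)_{\C} \times \PP^r$ is not
equivariantly birational to the projectivization of a linear
representation.
\end{corollary}

Otherwise, by Hilbert's Theorem 90, every twist of $\A_3(2)$ over
$k = \C(s,t)$ would be stably rational. This contradicts
Theorem~\ref{theorem:main}, since $k$ has an extension with group $V_8$.

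\medskip

The proof of Theorem~\ref{theorem:main} rests on two lemmas. Call a class
in $\Br(k(X))$ \emph{unramified} if its residue vanishes at every
discrete valuation of $k(X)$ that is trivial on $k$, and \emph{constant}
if it comes from $\Br(k)$. We use the following standard facts
\cite{CTS}.
\begin{enumerate}
\item[(a)] If $X$ is smooth and integral, then
$\Br(X) \rightarrow \Br(k(X))$ is injective.
\item[(b)] The pullback of an unramified class by a dominant rational map
is unramified.
\item[(c)] On a stably rational variety, every unramified class is
constant.
\item[(d)] If $X$ is smooth, projective and geometrically integral, the
sequence
$$\Pic(X) \rightarrow \Pic(X_{\overline{k}})^{G_k} \rightarrow \Br(k)
\rightarrow \Br(X)$$
is exact.
\end{enumerate}
In both lemmas, $k(\sqrt{a},\sqrt{b})$ is an extension of $k$ of degree
$4$.

\begin{lemma} \label{lemma:even}
Let $X/k$ be smooth and geometrically integral, and let
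$\alpha \in \Br(X)$. Suppose that
\begin{enumerate}
\item[\rm (i)] $\alpha$ vanishes after extending scalars to each of
$k(\sqrt{a})$, $k(\sqrt{b})$ and $k(\sqrt{ab})$;
\item[\rm (ii)] $\alpha(x) = 0$ for some $x \in X(k)$, and
$\alpha(y) \ne 0$ for some field $F \supset k$ and some $y \in X(F)$.
\end{enumerate}
Then every rational cover of $X$ has even degree.
\end{lemma}

\begin{proof}
Corestriction from $k(\sqrt{a})$ shows that $2\alpha = 0$. Let $v$ be a
discrete valuation of $k(X)$, trivial on $k$, with residue field
$\kappa$. The residue of $\alpha$ at $v$ is then a class
$c \in \kappa^{\times}/\kappa^{\times 2}$. For $e \in \{a,b,ab\}$, any
extension of $v$ to $k(X)(\sqrt{e})$ is unramified and has residue field
$\kappa(\sqrt{e})$. By (i), $c$ becomes a square in this field, so
$c \in \{1,e\}$. If $c \ne 1$, then $c = a = b = ab$ modulo squares,
which gives $c = c^2 = 1$, a contradiction. Hence $\alpha$ is unramified.

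Moreover $\alpha$ is not constant. If it were equal to
$\beta \in \Br(k)$ in $\Br(k(X))$, then by (a) the equality would hold in
$\Br(X)$. Evaluation at $x$ would give $\beta = 0$, and so
$\alpha(y) = 0$.

Now let $U \dashrightarrow X$ be a rational cover of degree $d$. By (b)
and (c), the image of $\alpha$ in $\Br(k(U))$ is a constant $\beta$.
Taking the corestriction to $k(X)$, we find $d\alpha = d\beta$. If $d$
were odd, then $\alpha = d\alpha$ would be constant.
\end{proof}

\begin{lemma} \label{lemma:conic}
There exist a field $F \supset k$ and a smooth conic $B/F$ which has no
$F$-point, but has a point over each of $F(\sqrt{a})$, $F(\sqrt{b})$ and
$F(\sqrt{ab})$.
\end{lemma}

\begin{proof}
Begin with $F_0 = k(t)$ and the conic $B: x^2 - ay^2 = tz^2$. It has a
point over $F_0(\sqrt{a})$. It has none over $F_0$, as one sees from the
$t$-adic valuations of the two sides.

Let $K = F_0(\sqrt{b})$, let $R = \Res_{K/F_0}(B_K)$ be the Weil
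restriction, and put $F_1 = F_0(R)$. The generic point of $R$ is a point
of $B$ over $F_1(\sqrt{b})$. Geometrically $R$ is $\PP^1 \times \PP^1$,
and the Galois group exchanges the two rulings, since $K$ is a field.
Thus the invariant part of the geometric Picard group is generated by the
class $(1,1)$. This is the class of the diagonal $B \subset R$, which is
defined over $F_0$. By (d) and (a), the map
$\Br(F_0) \rightarrow \Br(F_1)$ is injective, and so $B(F_1)$ is still
empty.

The field $k$ is algebraically closed in $F_1$, so $ab$ is not a square
in $F_1$. We may therefore repeat the construction with
$K = F_1(\sqrt{ab})$, and the resulting function field is the required
$F$.
\end{proof}

It suffices to prove Theorem~\ref{theorem:main} when the image of
$\rhobar$ is equal to $V_n$, with $n = 6$ or $8$. Indeed, conjugating
$\rhobar$ does not change the twist, and a rational cover remains a
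rational cover of the same degree over the fixed field of
$\rhobar^{-1}(V_n)$. In this situation the action of $G_k$ on
$\{1,\ldots,n\}$ corresponds to the \'etale algebra
$$E_6 = k(\sqrt{a}) \times k(\sqrt{b}) \times k(\sqrt{ab})
\qquad \text{or} \qquad E_8 = E_6 \times k(\sqrt{ab}),$$
for a suitable choice of $a$ and $b$ with $k(\sqrt{a},\sqrt{b})$ the
field cut out by $\rhobar$. There are closed embeddings
\begin{equation} \label{eq:embed}
\Spec(E_n) \hookrightarrow \PP^1_k, \qquad
\Spec(E_n \otimes_k F) \hookrightarrow B,
\end{equation}
where $B/F$ is any conic as in Lemma~\ref{lemma:conic}. The first exists
because $k$ is infinite. For the second, $B$ has infinitely many points
over each $F(\sqrt{e})$ and none over $F$, so we may choose distinct
closed points with the required residue fields. These two embeddings will
supply the points $x$ and $y$ of Lemma~\ref{lemma:even}.

\subsection{$n = 6$}

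Let $Y$ be the moduli space of marked del Pezzo surfaces of degree two.
Such a surface $S$ is a double cover of the plane branched along a smooth
quartic $C$. The lattice $\Lambda = K_S^{\perp} \subset \Pic(S)$ is of
type $E_7$, and the quotient $\overline{\Lambda}$ of $\Lambda/2\Lambda$
by its one-dimensional radical is canonically the $2$-torsion of the
Jacobian of $C$. This defines a birational map
\begin{equation} \label{eq:delpezzo}
Y \dashrightarrow \A_3(2)
\end{equation}
which is equivariant for $W(E_7) \rightarrow \Sp(\overline{\Lambda})$
\cite[Chapter~IX]{DO}. The construction commutes with field
automorphisms, so the map is defined over $\Q$.

\begin{theorem} \label{theorem:product}
Let $\sigmabar: G_k \rightarrow \Sp_4(\F_2)$ be any representation, and
let $\rhobar$ be the orthogonal sum of $\sigmabar$ and a trivial
symplectic plane. Then $\A_3(\rhobar)$ is birational over $k$ to
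$\A_2(\sigmabar) \times \A_2(\sigmabar)$.
\end{theorem}

\begin{proof}
The blow-up of $\PP^2$ in two points is also the blow-up of
$\PP^1 \times \PP^1$ in one. A marking of $S$ is therefore the same as a
presentation of $S$ as the blow-up of $\PP^1 \times \PP^1$ in six ordered
points, up to the action of $\PGL_2 \times \PGL_2$. Projecting the points
to the two factors gives a birational map
$$Y \dashrightarrow M_{0,6} \times M_{0,6}.$$
Let $f_1,f_2$ be the classes of the rulings and $e_1,\ldots,e_6$ the
exceptional classes. The roots $e_i - e_j$ span a primitive sublattice
$\Lambda_0 \subset \Lambda$ of type $A_5$. Its Weyl group $S_6$ permutes
the six points, and so acts diagonally on $M_{0,6} \times M_{0,6}$.

It remains to identify the action of this group on $\overline{\Lambda}$.
The space $\Lambda_0/2\Lambda_0$ consists of the even subsets of
$\{1,\ldots,6\}$, and the full set is represented by
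$$r = (e_1 - e_2) + (e_3 - e_4) + (e_5 - e_6).$$
Since $K_S = -2f_1 - 2f_2 + \sum e_i$, we have $r \equiv K_S$ modulo
$2\,\Pic(S)$. Hence $r$ spans the radical of $\Lambda/2\Lambda$, and the
image of $\Lambda_0$ in $\overline{\Lambda}$ is $H_6$. The reflections in
the roots $e_i - e_j$ act as transvections along vectors of $H_6$, and so
act trivially on its orthogonal complement. Thus
$S_6 \rightarrow \Sp(\overline{\Lambda})$ is the embedding fixed above.

Finally, the branch points of a genus two curve give an $S_6$-equivariant
birational map between $\A_2(2)$ and $M_{0,6}$. Twisting by $\sigmabar$
proves the theorem.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:main} for $V_6$]
Let $Z = M_{0,6}(\sigmabar)$. A point of $Z$ over a field $F$ is a smooth
conic over $F$ together with a closed embedding of
$\Spec(E_6 \otimes_k F)$. Let $\alpha \in \Br(Z)$ be the class of the
universal conic. Over each of the three factors of $E_6$ this conic has a
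section, so $\alpha$ satisfies condition (i) of Lemma~\ref{lemma:even}.
The embeddings (\ref{eq:embed}) give $x \in Z(k)$ with $\alpha(x) = 0$
and $y \in Z(F)$ with $\alpha(y) \ne 0$. Now apply
Lemma~\ref{lemma:even} to $X = Z \times Z$, to the pullback of $\alpha$
from the first factor, and to the points $(x,x)$ and $(y,x)$.
\end{proof}

\subsection{$n = 7$}

For comparison we note that there is no obstruction in this case.
Hassett, Tschinkel and Zhang \cite[\S 3]{HTZ} prove that, over an
infinite field, every twist by permutations of the moduli space of $rm+1$
ordered points in $\PP^{r-1}$ is rational. Now $Y$ is an open subset of
the moduli space of seven ordered points in $\PP^2$, and the group
permuting these points is the Weyl group of a sublattice of $\Lambda$ of
type $A_6$. This sublattice has odd discriminant, so its reduction $H_7$
maps isomorphically onto $\overline{\Lambda}$. Taking $r=3$ and $m=2$, we
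see from (\ref{eq:delpezzo}) that $\A_3(\rhobar)$ is rational whenever
the image of $\rhobar$ lies in $S_7$.

The $2$-torsion of a hyperelliptic Jacobian of dimension three is the
space $H_8$ built from the eight branch points. So
Theorem~\ref{theorem:main} for $V_8$, which we prove next, gives the
following contrast.

\begin{corollary}
Let $f \in \Q[x]$ be separable, and let $\rhobar$ be the mod $2$
representation of the Jacobian of $y^2 = f(x)$. If $f$ has degree $7$,
then $\A_3(\rhobar)$ is rational over $\Q$. If $f$ has degree $8$ and
Galois group $S_8$, then $\A_3(\rhobar)$ is not stably rational over
$\Q$.
\end{corollary}

\subsection{$n = 8$}

Let $\Conf$ be the moduli space of eight ordered points in $\PP^3$, no
four of them coplanar. Since $\PGL_4$ acts freely on such configurations,
$\Conf$ is a fine moduli space. It carries a $\PP^3$-bundle with eight
sections, and $S_8$ acts on this bundle, permuting the sections.

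Any seven of the points impose independent conditions on quadrics,
because six of them lie on a pair of planes which misses the seventh. If
$v_1,\ldots,v_8$ are vectors representing the points, there is therefore
at most one relation
\begin{equation} \label{eq:relation}
\sum_{i=1}^{8} \lambda_i \, v_i \otimes v_i = 0
\end{equation}
up to scalars, and in a non-trivial relation every $\lambda_i$ is
non-zero. When such a relation exists, the configuration is called
\emph{self-associated}.

We use the following classical theorem (see \cite[Chapter~IX]{DO} and
\cite[\S 6.3]{CAG}). A general self-associated configuration is the base
locus of a net of quadrics, a Cayley octad. The singular members of the
net form a smooth plane quartic $C$ with an even theta characteristic
$\theta$, and the pair $(C,\theta)$ determines the net up to projective
equivalence. The lines joining two points of the octad correspond to the
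$28$ odd theta characteristics $\theta_{ij}$, and
$\{i,j\} \mapsto \theta_{ij} - \theta$ identifies $H_8$ with the
$2$-torsion of the Jacobian of $C$. This gives an $S_8$-equivariant
birational map from the self-associated locus of $\Conf$ to $\A_3(2)$.
As before, the map is defined over $\Q$.

We shall evaluate a Brauer class at configurations lying on a twisted
cubic. These are not Cayley octads, so we need a smooth model which
contains them.

\begin{lemma} \label{lemma:octads}
There exist a smooth geometrically integral variety $\Oct/\Q$ with an
action of $S_8$, and an equivariant morphism $\Oct \rightarrow \Conf$,
which over every algebraically closed field of characteristic zero is a
bijection onto the self-associated configurations.
\end{lemma}

\begin{proof}
Let $\mathcal G$ be the variety of four-dimensional subspaces $W$ of
eight-dimensional space which are isotropic for $x_1^2 + \cdots + x_8^2$
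and have all Pl\"ucker coordinates non-zero. It is an open subset of the
orthogonal Grassmannian. The latter is smooth of dimension six, and its
two geometric components are exchanged by changing the sign of one
coordinate.

The group $\{\pm 1\}^8/\{\pm 1\}$ acts freely on $\mathcal G$. To see
this, note that a non-zero vector of $W$ has at least five non-zero
coordinates. If $W$ were stable under a sign change other than $\pm 1$,
it would be the sum of its intersections with the two eigenspaces. One
eigenspace has dimension at most four and so meets $W$ trivially. Then
$W$ would lie in the other, and hence in a coordinate hyperplane, which
is impossible. Let $\Oct$ be the quotient of $\mathcal G$ by this group.

The restrictions $v_i$ of the coordinates $x_i$ to $W$ define eight
points in the projective space of lines in $W^{\vee}$, no four of them
coplanar. This gives an equivariant morphism $\Oct \rightarrow \Conf$.
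To say that $W$ is isotropic is to say that (\ref{eq:relation}) holds
with all $\lambda_i = 1$. Over an algebraically closed field, any
self-associated configuration can be put in this form by rescaling the
$v_i$. By the uniqueness of the relation, the rescaling is unique up to
signs and a common scalar. This proves the bijectivity.

Eight distinct points on a twisted cubic have no four coplanar. They are
self-associated, since the restrictions of quadrics to the curve span a
space of dimension seven. So $\Oct$ is not empty, and by the first two
paragraphs it is smooth and geometrically integral.
\end{proof}

As we are in characteristic zero, $\Oct$ maps birationally onto the
self-associated locus. Hence $\Oct(\rhobar)$ is birational to
$\A_3(\rhobar)$ whenever the image of $\rhobar$ lies in $S_8$.

\begin{proof}[Proof of Theorem~\ref{theorem:main} for $V_8$]
A point of $\Conf(\rhobar)$ over a field $F$ is a Severi--Brauer
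threefold over $F$ together with a closed embedding of
$\Spec(E_8 \otimes_k F)$, no four geometric points being coplanar. Let
$X = \Oct(\rhobar)$, and let $\alpha \in \Br(X)$ be the pullback of the
class of the universal Severi--Brauer scheme. This scheme has a section
over each factor of $E_8$, so $\alpha$ satisfies condition (i) of
Lemma~\ref{lemma:even}.

Let $B/F$ be any smooth conic containing $\Spec(E_8 \otimes_k F)$. The
geometric divisor class of degree three on $B$ is Galois invariant. It
therefore embeds $B$ in a Severi--Brauer threefold $P_B$ over $F$, and
the image is geometrically a twisted cubic. The eight points are
self-associated, as noted above. By Lemma~\ref{lemma:octads} the
resulting $F$-point of $\Conf(\rhobar)$ has exactly one geometric
preimage in $X$. This preimage is fixed by $G_F$, so it is an $F$-point,
and the value of $\alpha$ there is the class of $P_B$.

If $B = \PP^1$, then $P_B = \PP^3$. Conversely, if $P_B \simeq \PP^3_F$,
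then a plane cuts out a divisor of degree three on $B$, and a conic with
a divisor of odd degree has a rational point. The two embeddings
(\ref{eq:embed}) thus give $x \in X(k)$ with $\alpha(x) = 0$ and
$y \in X(F)$ with $\alpha(y) \ne 0$. Lemma~\ref{lemma:even} applies, and
the proof of Theorem~\ref{theorem:main} is complete.
\end{proof}

\section{Weak approximation}

Without level structure, the moduli space $\A_3$ is stably rational over
$\Q$ and satisfies weak approximation \cite{LS}. Once the $2$-torsion is
prescribed, the class $\alpha$ can prevent local points from being
approximated. Let $\Quart(\rhobar) \subset \A_3(\rhobar)$ be the open set
of Jacobians of smooth plane quartics. The automorphisms of a
non-hyperelliptic curve act faithfully on the $2$-torsion of its
Jacobian. Hence $\Quart(\rhobar)$ is smooth, and its points over a field
$F$ are the plane quartics over $F$ together with a symplectic
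identification of this $2$-torsion with $\rhobar|_{G_F}$.

\begin{theorem} \label{theorem:wa}
Let $\rhobar: \Gal(\Qbar/\Q) \rightarrow \Sp_6(\F_2)$ have image $V_6$ or
$V_8$, and let $L$ be the biquadratic field which it cuts out. If some
decomposition group of $L/\Q$ is not cyclic, then weak approximation
fails for $\Quart(\rhobar)$. If the image is $V_6$ and all decomposition
groups are cyclic, then weak approximation holds.
\end{theorem}

\begin{proof}
Weak approximation is a birational invariant of smooth geometrically
integral varieties. We may therefore replace $\Quart(\rhobar)$ by the
variety $X$ of the previous section, with its class $\alpha$ and its
point $x \in X(\Q)$ at which $\alpha$ vanishes.

Let $\Sigma$ be the set of places with non-cyclic decomposition group. It
is a finite set of primes. If $v \notin \Sigma$, then one of $a$, $b$,
$ab$ is a square in $\Q_v$, and so $\alpha$ vanishes on $X(\Q_v)$. By the
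reciprocity law for $\Br(\Q)$, every $z \in X(\Q)$ satisfies
\begin{equation} \label{eq:reciprocity}
\sum_{v \in \Sigma} \mathrm{inv}_v \, \alpha(z) = 0.
\end{equation}
Suppose that $\ell \in \Sigma$. The conic over $\Q_{\ell}$ with no
rational point has a point over every quadratic extension of $\Q_{\ell}$.
We may thus take $F = \Q_{\ell}$ in (\ref{eq:embed}), and we obtain
$y \in X(\Q_{\ell})$ with $\mathrm{inv}_{\ell}\, \alpha(y) = 1/2$. The
local invariants are locally constant. By (\ref{eq:reciprocity}), no
rational point is close to $y$ at $\ell$ and close to $x$ at the other
primes of $\Sigma$.

Suppose instead that $\Sigma$ is empty and the image is $V_6$, so that
$X = Z \times Z$. The conic attached to any local point of $Z$ is then
split. Hence every local point of $Z$ lifts to the variety of closed
embeddings of $\Spec(E_6)$ in $\PP^1$. This is an open subset of the
rational variety $\Res_{E_6/\Q}\,\PP^1$, and it satisfies weak
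approximation. It follows that $Z$ and $X$ do too.
\end{proof}

For example, let $\rhobar$ be the mod $2$ representation of the product
of the elliptic curve $y^2 = x^3 - x$ with the Jacobian of
$$y^2 = (x^2+1)(x^2-2)(x^2+2).$$
The image is $V_6$, the field $L$ is $\Q(\zeta_8)$, and $\Sigma = \{2\}$.
The rational points of $\Quart(\rhobar)$ are Zariski dense, by
unirationality. Yet there is a plane quartic over $\Q_2$ with $2$-torsion
$\rhobar$ which, together with its level structure, is not a limit of
such quartics over $\Q$.

\medskip

We have not determined the least degree of a rational cover of
$\A_3(\rhobar)$ for surjective $\rhobar$. It is even and at most $24$.
For $(g,p) = (2,3)$ the corresponding number is $6$ \cite{CC}. Nor have
we classified the smaller images for which $\A_3(\rhobar)$ is rational.
For instance, we do not know the answer when the image is the alternating
group $A_8$.

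\begin{thebibliography}{99}

\bibitem{BCGP} G.~Boxer, F.~Calegari, T.~Gee, V.~Pilloni,
\emph{Abelian surfaces over totally real fields are potentially modular},
Publ. Math. IH\'ES \textbf{134} (2021), 153--501.

\bibitem{CC} F.~Calegari, S.~Chidambaram,
\emph{Rationality of twists of the Siegel modular variety of genus $2$
and level $3$}, arXiv:2009.00194.

\bibitem{CCR} F.~Calegari, S.~Chidambaram, D.~P.~Roberts,
\emph{Abelian surfaces with fixed $3$-torsion}, arXiv:2003.00604.

\bibitem{CTS} J.-L.~Colliot-Th\'el\`ene, A.~N.~Skorobogatov,
\emph{The Brauer--Grothendieck group}, Springer, 2021.

\bibitem{CGL} E.~Colombo, B.~van Geemen, E.~Looijenga,
\emph{Del Pezzo moduli via root systems}, arXiv:math/0702442.

\bibitem{CAG} I.~Dolgachev,
\emph{Classical algebraic geometry: a modern view},
Cambridge University Press, 2012.

\bibitem{DO} I.~Dolgachev, D.~Ortland,
\emph{Point sets in projective spaces and theta functions},
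Ast\'erisque \textbf{165} (1988).

\bibitem{FR} M.~Florence, Z.~Reichstein,
\emph{The rationality problem for forms of $\overline{M}_{0,n}$},
Bull. London Math. Soc. \textbf{50} (2018), 148--158.

\bibitem{HTZ} B.~Hassett, Y.~Tschinkel, Z.~Zhang,
\emph{Rationality of forms of $\overline{\mathcal M}_{0,n}$},
arXiv:2402.03062.

\bibitem{HS} K.~Hulek, G.~K.~Sankaran,
\emph{The geometry of Siegel modular varieties},
Adv. Stud. Pure Math. \textbf{35} (2002), 89--156.

\bibitem{LS} D.~Loughran, G.~Sankaran,
\emph{Rationality and arithmetic of the moduli of abelian varieties},
arXiv:2310.01244.

\bibitem{Shioda} T.~Shioda,
\emph{Plane quartics and Mordell--Weil lattices of type $E_7$},
Comment. Math. Univ. St. Pauli \textbf{42} (1993), 61--79.

\end{thebibliography}

\end{document}
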